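\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{dfn0}{Definition}
\newtheorem{ejm}[thm]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\spe}{sp}
\newcommand\bn{{\mathbb N}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bq{{\mathbb Q}}
\newcommand\br{{\mathbb R}}
\newcommand\bc{{\mathbb C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cA{{\mathcal A}}
\newcommand\hA{{\widehat A}}
\newcommand\eps{\varepsilon}
\newcommand\tb{\tilde b}

\title[Bernstein polynomial of generic singularities]{Bernstein polynomial of generic singularities with prescribed monomials}
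\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1975, V.I.~Arnold asked for the Bernstein polynomial of a generic singularity with given Newton polyhedron. To any finite set $A$ of monomials in $n$ variables we attach an explicit polynomial $B_A(s)$, built from a triangulation of the Newton polyhedron. If $f$ has support $A$ and generic coefficients, its reduced Bernstein polynomial is a multiple of $B_A(s)$ and a divisor of $B_A(s)\cdots B_A(s+n-1)$. This determines, with multiplicities, all roots in $[-1,0)$ and the largest root in every class modulo $\bz$. The singularity need not be isolated. The whole Bernstein polynomial is obtained when the exponents are affinely independent, and for isolated singularities whose monodromy has distinct eigenvalues.
\end{abstract}

\maketitle

\section*{Introduction}

V.I.~Arnold expected that the discrete invariants of a generic singularity with given Newton polyhedron could be read from the polyhedron, and he listed the Bernstein polynomial among those to be computed \cite[Problem 1975-1]{Arn}; see also \cite{Kan}. The Milnor number, the zeta function of the monodromy and the spectrum were obtained in \cite{Kou,Var,Sa88}. The Bernstein polynomial is more delicate, because monomials lying above the Newton boundary move its roots by integers. In this article we compute the largest root in each class modulo $\bz$, with its multiplicity, in any dimension and with no hypothesis on the polyhedron.

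Let $f$ be a non-zero germ of holomorphic function on $(\bc^n,0)$ with $f(0)=0$. Its \emph{Bernstein polynomial} $b_f(s)$ is the monic polynomial of least degree such that
\[
P(s,x,\partial_x)\,f^{s+1}=b_f(s)f^s
\]
for some germ of differential operator $P$, polynomial in $s$. We write $\tb_f(s)=b_f(s)/(s+1)$. The roots of $\tb_f$ are rational \cite{K76} and lie in $(-n,0)$ \cite[Theorem 0.4]{Sa94}. Modulo $\bz$ they are given by eigenvalues of local monodromies \cite{Mal,K83}, so the difficulty lies in their integer parts and their multiplicities.

Most generic results concern plane curves. Yano's conjecture on generic branches was treated by Cassou-Nogu\`es for one Puiseux pair \cite{CN}, by Artal, Cassou-Nogu\`es, Luengo and Melle for two pairs and distinct eigenvalues \cite{ACLM1}, and by Blanco for any number of pairs \cite{Bl1}. Roots common to an equisingularity class are studied in \cite{ACLM2,Bl2}, and non-degenerate curves with distinct spectral numbers in \cite{ACLM3}. In higher dimension there are upper bounds for the set of roots \cite{BGMM,Lee}, some roots attached to facets \cite{Lo}, and Saito's analysis of deformations of Brieskorn--Pham polynomials with simple spectrum \cite{Sa22}. Budur, Musta\c{t}\u{a} and Saito \cite{BMS} described the roots for a monomial ideal, and pointed out the difficulty of relating them to those of a generic element of the ideal.

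We put $\bn=\bz_{\geq0}$ and fix a non-empty finite set $A=\{a^1,\dots,a^r\}\subset\bn^n\setminus\{0\}$. We call
\[
f=\sum_{a\in A}c_ax^a
\]
\emph{generic} if its coefficients are algebraically independent over $\bq$. By \cite{Bah}, the same Bernstein polynomial occurs on a dense Zariski open set of coefficients.

Let $E=\{e_1,\dots,e_n\}$ be the standard basis, $\hA=A\sqcup E$ the disjoint union, and $\mathbf 1=(1,\dots,1)$. Set
\[
\Lambda=\Big\{\lambda\in\bz^{\hA}\ \Big|\ \sum_{b\in\hA}\lambda_b\,b=0\Big\},\qquad
\cL=\Big\{l\in\bq^{\hA}\ \Big|\ \sum_{b\in\hA}l_b\,b=-\mathbf 1\Big\}.
\]
For a vector $k$ indexed by $\hA$ we write
\begin{gather*}
\deg k=-\sum_{a\in A}k_a,\qquad
\ord k=\Big(\deg k,\ -\sum_{e\in E}k_e,\ k_{a^1},\dots,k_{a^r}\Big),\\
\tau(k)=\{b\in\hA\mid k_b\notin\bn\},\qquad
G(k)=\tau(k)\setminus\{a\in A\mid k_a\in\bz_{<0}\}.
\end{gather*}
Values of $\ord$ are compared lexicographically. A subset $\sigma\subset\hA$ is a \emph{face} if $\ord\lambda>0$ for every non-zero $\lambda\in\Lambda$ such that $\lambda_b\geq0$ for all $b\notin\sigma$. The faces form a regular triangulation $\Delta$ of the cone $\br_{\geq0}^n$, see \cite[Chapter 8]{Stu}. It refines the subdivision by the cones over the faces of the Newton polyhedron. In particular, every face is contained in a face which is a basis of $\bq^n$.

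Let $R$ be the quotient of $\bc[[\eps_b\mid b\in\hA]]$ by the $n$ coordinates of $\sum_b\eps_b\,b$. We put $N=\sum_{a\in A}\eps_a$, and $\eps^\sigma=\prod_{b\in\sigma}\eps_b$ for $\sigma\subset\hA$.

\begin{dfn0}
For $l\in\cL$, let $J(l)\subset R$ be the ideal generated by the monomials $\eps^{\rho\setminus G(l)}$, where $\rho$ runs over the subsets of $\hA$ which are not faces, and over the sets $\tau(l')$ with $l'\in l+\Lambda$ and $\deg l'<\deg l$. Let $\mult(l)$ be the least $j\geq0$ such that
\[
N^j\,\eps^{\tau(l)\setminus G(l)}\in J(l).
\]
We define
\[
B_A(s)=\mathop{\mathrm{lcm}}_{l\in\cL}\ (s+\deg l)^{\mult(l)}.
\]
\end{dfn0}

This polynomial is computed by finitely many integer programs and some linear algebra, see Lemma~\ref{finite}.

\begin{main}
Let $f$ be generic with support $A$.
\begin{enumerate}
\item $B_A(s)$ divides $\tb_f(s)$, and $\tb_f(s)$ divides $\prod_{j=0}^{n-1}B_A(s+j)$. Hence, in each class modulo $\bz$, the polynomials $B_A$ and $\tb_f$ have the same largest root, with the same multiplicity. In particular they have the same roots and multiplicities in $[-1,0)$.
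\item If $-\beta$ is a root of $\tb_f$ and not of $B_A$, then $-\beta+1$ is a root of $\tb_f$.
\item $\tb_f=B_A$ if $f$ has an isolated singularity whose monodromy has distinct eigenvalues.
\item If $A$ is affinely independent, then $\tb_g=B_A$ for every polynomial $g$ with support $A$.
\end{enumerate}
\end{main}

Thus the roots of $\tb_f$ form strings $-\beta,-\beta-1,\dots$ which start at the roots of $B_A$. In general we determine neither the lengths of these strings nor the multiplicities below the largest root of a class, and $\tb_f\neq B_A$ does occur (Example~\ref{ex:BP}).

The central step is Theorem~\ref{universal}: $B_A$ is exactly the reduced Bernstein polynomial of $\sum c_ax^a$, seen as a function of $(x,c)$, at a general point $(0,c)$. In \S\ref{sec:bounds} we pass to fixed coefficients. Since $A$ is arbitrary, the result also applies to degenerate germs obtained by substituting generic polynomials into each other (Corollary~\ref{towers}).

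The proof uses the $\Gamma$-series of Gelfand, Kapranov and Zelevinsky \cite{GKZ}, with values in Stanley--Reisner rings as in \cite{HLY,Sti,BH}. They play the role of the beta function residues of \cite{CN,ACLM2}. The principle that a regular holonomic system is controlled by its series solutions comes from \cite{SST}, and the ideals $J(l)$ are modelled on those of \cite{BMS}.

The last section contains closed formulas. One of them gives all roots and multiplicities for $x_1^{d_1}+\dots+x_n^{d_n}+x^p$ with $x^p$ below the Newton boundary of the other terms. Another gives the Bernstein polynomial of the branches $(x^{n_1}+y^m)^{n_2}+x^iy^j$ of \cite{ACLM2}, for coprime $i,j$ and with no condition on the eigenvalues.

\numberwithin{equation}{section}
\section{Specializations and Bernstein polynomial}\label{sec:tools}

Let $X=\bc^n$, let $T=(\bc^*)^A$ have coordinates $c_a$, and let $\cD$ be the ring of differential operators with coefficients in $\cO=\bc[x,c^{\pm1}]$. We put
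\[
F=\sum_{a\in A}c_ax^a,\qquad \delta=e^F,\qquad \theta_a=c_a\partial_{c_a},\qquad s=\sum_{a\in A}\theta_a .
\]
The $\cD$-modules $M=\cO\delta$ and $M'=\cO[(x_1\cdots x_n)^{-1}]\delta$ are holonomic. Let $\cD_k$ be the space of operators of degree $k$ in $c$. With $z=c_{a^1}$ and $c'_a=c_a/z$ for $a\neq a^1$, we have
\[
T=\bc^*\times T',\qquad F=zF'(x,c'),\qquad s=z\partial_z,\qquad \cD_k=z^k\cD'[s],
\]
where $\cD'$ is the ring of differential operators on $X\times T'$.

We use the microlocal description of the reduced Bernstein polynomial. The operator $-\partial_t$ of the reference is our $z$.

\begin{prop}[{\cite[Proposition 0.3]{Sa94}}]\label{micro}
Let $g$ be a non-zero holomorphic germ vanishing at a point of a manifold, and let $\cD^{\rm an}$ be the ring of germs of differential operators at this point. With $s=z\partial_z$, a polynomial $b(s)$ is a multiple of $\tb_g(s)$ if and only if
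\[
b(s)e^{zg}\in\sum_{k\geq1}z^{-k}\cD^{\rm an}[s]\,e^{zg}.
\]
\end{prop}

Let $S$ be the set of $h\in\cO$ of degree $0$ in $c$ such that $h(0,c)$ is not identically zero. Let $K=\bc(c')$ and $\cO_K=K[x]_{(x)}$. In $\cM=S^{-1}M=\cO_K[z^{\pm1}]\delta$ we consider the two lattices
\[
L=\cA\,\delta\ \subset\ \widehat L=S^{-1}\cD_{\leq0}\,\delta,
\qquad\text{where }\cA=\cO_K\langle\partial_x,s\rangle[z^{-1}].
\]
Derivatives with respect to $c'$ are allowed only in the second one.

\begin{lema}\label{lattices}
\begin{enumerate}
\item For generic $f$, the minimal polynomial of $s$ on $L/z^{-1}L$ is $\tb_f$.
\item The action of $s$ on $\widehat L/z^{-1}\widehat L$ has a minimal polynomial $\widehat b$. It is the reduced Bernstein polynomial of $F$ at $(0,c)$ for all $c$ in a dense open subset of $T$.
\end{enumerate}
\end{lema}

\begin{proof}
Both quotients are generated by $\delta$ under operators which commute with $s$. So $b(s)$ kills them as soon as it kills the class of $\delta$.

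For (1) it suffices to test polynomials $b\in\bq[s]$, as the roots of $\tb_f$ are rational. The condition $b(s)\delta\in z^{-1}L$ and the condition of Proposition~\ref{micro} for $f$, normalized so that $x^{a^1}$ has coefficient $1$, come from the same membership problem over $\bq(c')[x]_{(x)}$. Both $\cO_K$ and $\bc\{x\}$ are faithfully flat over this ring, so the conditions are equivalent.

For (2), the existence of $\widehat b$ follows from (1), and $F$, $F'$ have the same Bernstein polynomials. By Proposition~\ref{micro} and faithful flatness, $b$ is a multiple of the reduced Bernstein polynomial of $F'$ at $(0,c')$ if and only if $(0,c')$ is outside the support of the class of $b(s)\delta$ in $\cD_{\leq0}\delta/\cD_{<0}\delta$. This support is closed, and it contains $\{0\}\times T'$ if and only if $\widehat b$ does not divide $b$.
\end{proof}

Next we state the properties of specialization that will be needed. Let $\omega\in\bz^A\setminus\{0\}$ and $\theta_\omega=\sum\omega_a\theta_a$, and give $c_a$ the $\omega$-degree $\omega_a$. After a monomial change of coordinates, $T=\bc^*_w\times T''$ and $\theta_\omega$ is a positive multiple of $w\partial_w$. A holonomic $\cD$-module $Q$ can be seen as a module on $X\times\bc_w\times T''$, and we let $\spe_\omega Q$ be its graded module for the Kashiwara--Malgrange filtration along $w=0$. It is again a $\cD$-module, and $\spe_\omega Q=\bigoplus_{\alpha\in\bc}Q_\alpha$ with $\theta_\omega-\alpha$ nilpotent on $Q_\alpha$.

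The quotients of $Q$ by the steps of the filtration split into generalized eigenspaces of $\theta_\omega$. This gives a functorial $\cD$-linear map
\[
Q\longrightarrow\prod_\alpha Q_\alpha,\qquad u\longmapsto(u_\alpha).
\]
We call the $u_\alpha$ the \emph{components} of $u$. Regularity is always meant in the algebraic sense, including infinity.

\begin{prop}[\cite{K83,MM,Gi,BMM}]\label{special}
Let $Q$ be a holonomic $\cD$-module.
\begin{enumerate}
\item For $t\in\br$, taking components gives a surjection $Q\to\bigoplus_{\Re\alpha<t}Q_\alpha$. If $Q=\cD u$ and $t$ is large, every element of its kernel is a sum of terms $Pu$ with $P$ of positive $\omega$-degree.
\item The functor $\spe_\omega$ is exact, and it preserves holonomic modules and regular holonomic modules.
\item If $Q$ is regular and its support contains $\{0\}\times T$, then the support of $\spe_\omega Q$ contains $\{0\}\times T$.
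\end{enumerate}
\end{prop}

Statements (1) and (2) are basic properties of the filtration \cite{K83,MM}. By (1), the components of a set of generators of $Q$ generate $\spe_\omega Q$. For (3), the graded pieces of a regular module compute its nearby cycles \cite{K83,MM}. The characteristic cycle of the nearby cycles is the limit at $w=0$ of the relative conormal cycles attached to the components of the characteristic cycle of $Q$ \cite{Gi,BMM}. All these cycles are effective. So the support of the nearby cycles contains every point of $\{w=0\}$ in the closure of the support of $Q$, and in particular it contains $\{0\}\times T''$.

We shall specialize successively along
\[
\omega_0=(-1,\dots,-1),\qquad\omega_1=(a_1+\dots+a_n)_{a\in A},\qquad\omega_2,\dots,\omega_{r+1},
\]
the last $r$ vectors being the standard basis of $\bz^A$. Let $\spe'=\spe_{\omega_{r+1}}\circ\dots\circ\spe_{\omega_1}$ and $\spe=\spe'\circ\spe_{\omega_0}$. Since $\theta_{\omega_0}=-s$, the operator $s+\beta$ is nilpotent on a component $u_\beta\in\spe_{\omega_0}Q$. The iterated components of $u$ are joint generalized eigenvectors of the $\theta_a$. We denote by $u[k]\in\spe Q$ the one with eigenvalues $(k_a)_{a\in A}$.

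For $\lambda\in\Lambda$ we have $\ord\lambda=(\omega_0\cdot\lambda,\dots,\omega_{r+1}\cdot\lambda)$. Applying Proposition~\ref{special}(1) at the first index $i$ with $\omega_i\cdot\lambda\neq0$, we obtain
\begin{equation}\label{bounded}
u[k+j\lambda]=0\quad\text{for }j\gg0,\qquad\text{if }\lambda\in\Lambda\text{ and }\ord\lambda<0.
\end{equation}

\section{Determination of the Bernstein polynomial of the universal family}\label{sec:universal}

\begin{lema}\label{finite}
Each $\mult(l)$ is finite, and only finitely many pairs $(\deg l,\mult(l))$ have $\mult(l)>0$.
\end{lema}

\begin{proof}
Suppose that a point $\eps\in\bc^{\hA}$ satisfies $\sum\eps_b\,b=0$ and $\eps^{\rho\setminus G(l)}=0$ for all $\rho\notin\Delta$. Its support is then a face, hence linearly independent, and $\eps=0$. So $J(l)$ has finite colength and $\mult(l)$ is finite.

If $\mult(l)>0$, then $\tau(l)$ is a face, and $l$ minimizes the degree among the $l'\in l+\Lambda$ with $\tau(l')\subset\tau(l)$. The $l\in\cL$ with $\tau(l)\in\Delta$ have bounded denominators, so they lie in finitely many cosets of $\Lambda$. Finally, $\mult(l)$ depends only on the coset, on $\tau(l)$ and on $\deg l$.
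\end{proof}

\begin{thm}\label{universal}
We have $\widehat b=B_A$. In other words, $B_A$ is the reduced Bernstein polynomial of $F$ at a general point of $\{0\}\times T$.
\end{thm}

The proof consists of three propositions. The first one produces roots from an explicit series. The second shows that the components of $\delta$ satisfy the same relations as the terms of this series. The third turns these relations into a functional equation. The three claims used on the way are proved in Appendix~\ref{sec:appendix}. We denote by $1_b$ the basis vectors of $\bz^{\hA}$.

\begin{prop}\label{lower}
$B_A$ divides $\widehat b$.
\end{prop}

\begin{proof}
Fix $\beta\in\bq$. For $k\in\bq^{\hA}$, let $J_k\subset R$ be generated by the monomials $\eps^{\rho\setminus G(k)}$, where either $\rho\notin\Delta$, or $\rho=\tau(l')$ with $l'\in\cL\cap(k+\bz^{\hA})$ and $\deg l'<\beta$. Thus $J_l=J(l)$ for $l\in\cL$ of degree $\beta$. Let
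\[
W=\prod_{k\in\bq^{\hA}}R/J_k,
\]
and write $[p]_k$ for the class of $p\in R$ in the factor of index $k$. We define, factor by factor,
\begin{equation}\label{action}
\begin{aligned}
c_a[p]_k&=[p]_{k+1_a},&\theta_a[p]_k&=[(k_a+\eps_a)p]_k,\\
x_i[p]_k&=[p]_{k-1_{e_i}},\qquad&\partial_{x_i}[p]_k&=-[(k_{e_i}+1+\eps_{e_i})p]_{k+1_{e_i}},
\end{aligned}
\end{equation}
and
\[
\Psi=\sum_{l\in\cL}[g_l]_l\in W,\qquad g_l=\prod_{a\in A}\frac1{\Gamma(l_a+\eps_a+1)}.
\]

\begin{clm}\label{claim1}
The formulas \eqref{action} make $W$ a $\cD$-module, and $\delta\mapsto\Psi$ defines a $\cD$-linear map $M\to W$. Moreover, the set $\{\ord l\mid l\in\cL,\ \tau(l)\in\Delta\}$ is well ordered.
\end{clm}

The series $g_l$ is the product of $\eps^{\tau(l)\setminus G(l)}$ and a unit. Hence $[g_l]_l=0$ if $\deg l<\beta$ or if $\tau(l)\notin\Delta$.

By the definition of $\widehat b$, there are $h\in S$ and $P\in\cD_{<0}$ with $h\,\widehat b(s)\delta=P\delta$. By the Claim, $h\,\widehat b(s)\Psi=P\Psi$. An operator in $\cD_{-j}$ raises the degree of the indices by $j$, so $P\Psi$ has no term of degree $\beta$. Since $s$ acts as $N-\deg k$ on the factor of index $k$, we get
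\begin{equation}\label{hzero}
h\cdot\sum_{l\in\cL,\ \deg l=\beta}\big[\,\widehat b(N-\beta)\,g_l\big]_l=0 .
\end{equation}

Suppose that the sum is not zero, and let $l$ be the index of a non-zero term with least $\ord l$. A monomial $x^\nu c^j$ of $h$ shifts the indices by a vector whose value of $\ord$ is $(0,\nu_1+\dots+\nu_n,j)$. As $h(0,c)\not\equiv0$, the least of these values is attained by a single monomial, which has the form $c^j$. Therefore the term of index $l+j$ in \eqref{hzero} comes only from this monomial and from the term of index $l$. It is non-zero because $c^j$ is invertible, a contradiction.

Hence $\widehat b(N-\beta)\,\eps^{\tau(l)\setminus G(l)}\in J(l)$ for all $l\in\cL$ of degree $\beta$. If $-\beta$ has multiplicity $i$ in $\widehat b$, then $\widehat b(N-\beta)$ is $N^i$ times a unit. So $i\geq\mult(l)$.
\end{proof}

For $k\in\bc^{\hA}$ put $\nu(k)=-\mathbf1-\sum_bk_b\,b$. If $\nu(k)\in\bz^n$, we set
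\[
\delta(k)=\big(x^{\nu(k)}\delta\big)[k]\in\spe M'.
\]
The iterated components of $\delta$ are the $\delta(l)$ with $\nu(l)=0$. They lie in $\spe M$, which is a submodule of $\spe M'$ by exactness.

Let $\eps_a$ act on $\spe M'$ as the nilpotent part of $\theta_a$, and let $\eps_{e_i}$ act as $-\sum_aa_i\eps_a$. These endomorphisms commute, are locally nilpotent and $\cD$-linear, and preserve all $\cD$-submodules. They define an action of $R$, in which $N$ is the nilpotent part of $s$.

\begin{prop}\label{relations}
Let $l\in\bc^{\hA}$ with $\nu(l)=0$. If $l\notin\cL$, then $\delta(l)=0$. If $l\in\cL$, then
\[
N^{\mult(l)}\delta(l)\in\sum_{l'\in l+\Lambda,\ \deg l'<\deg l}\cD\,\delta(l').
\]
\end{prop}

\begin{proof}
Let $G=G(l)$. Let $l^+$ be obtained from $l$ by replacing with $0$ every coordinate $l_a$, $a\in A$, which is a negative integer. Then $\tau(l^+)=G$.

\begin{clm}\label{claim2}
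We have $\delta(l)\in\cD\,\eps^{\tau(l)\setminus G}\delta(l^+)$. For every $k\in l+\bz^{\hA}$ we have $\eps^{\tau(k)\setminus G}\delta(l^+)\in\cD\,\delta(k)$.
\end{clm}

Let $\rho\notin\Delta$. Since $\ord$ is injective on $\Lambda$, there is $\lambda\in\Lambda$ with $\ord\lambda<0$ and $\lambda_b\geq0$ for $b\notin\rho$. Take $k=l^++j\lambda$ with $j\gg0$. Then $\nu(k)=\nu(l^+)$, so $\delta(k)=0$ by \eqref{bounded}. Moreover $\tau(k)\subset\rho\cup G$. The Claim gives
\begin{equation}\label{SR}
\eps^{\rho\setminus G}\delta(l^+)=0\qquad\text{for all }\rho\notin\Delta.
\end{equation}
In particular, $\delta(l)=0$ unless $\tau(l)$ is a face. If it is a face, it is linearly independent, so $l$ is rational and belongs to $\cL$.

Now let $l\in\cL$. By \eqref{SR} and by the Claim for $k=l'$, every generator of $J(l)$ sends $\delta(l^+)$ into the sum in the statement. Hence so does $N^{\mult(l)}\eps^{\tau(l)\setminus G}$, and the first part of the Claim finishes the proof.
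\end{proof}

\begin{prop}\label{upper}
$\widehat b$ divides $B_A$.
\end{prop}

\begin{proof}
For $\beta\in\bc$, let $m_\beta$ be the multiplicity of $-\beta$ in $B_A$, and let $\delta_\beta\in\spe_{\omega_0}M$ be the component of $\delta$. Put
\[
\Sigma_\beta=\sum_{j\in\bn}\cD\,\delta_{\beta-j},\qquad Q=\Sigma_\beta/\Sigma_{\beta-1}.
\]

\begin{clm}\label{claim3}
The module $Q$ is regular holonomic.
\end{clm}

Let $Q'\subset Q$ be generated by the class $u$ of $(s+\beta)^{m_\beta}\delta_\beta$. By exactness, $\spe'Q'$ is a submodule of $\spe'\Sigma_\beta/\spe'\Sigma_{\beta-1}$. It is generated by the classes of the $N^{m_\beta}\delta(l)$ with $\nu(l)=0$ and $\deg l=\beta$. The module $\spe'\Sigma_{\beta-1}$ contains every $\delta(l')$ with $l'\in\cL$ and $\deg l'\in\beta-1-\bn$. So $\spe'Q'=0$ by Proposition~\ref{relations}.

By the Claim and repeated use of Proposition~\ref{special}(2),(3), the support of $Q'$ does not contain $\{0\}\times T$. This support is the zero set of the annihilator of $u$ in $\cO$. The annihilator is homogeneous in $c$, because $u$ is a generalized eigenvector of $s$. So it contains some $h_\beta\in S$. Comparing generalized eigenvalues of $s$, we obtain
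\begin{equation}\label{component}
h_\beta\,(s+\beta)^{m_\beta}\delta_\beta\in\sum_{j\geq1}\cD_{-j}\,\delta_{\beta-j}=U_\beta,
\end{equation}
where $U=\cD_{<0}\delta$ and $U_\beta=\{v_\beta\mid v\in U\}$.

By Proposition~\ref{special}(1), choose $t$ such that $U$ contains the kernel of $M\to\bigoplus_{\Re\beta<t}M_\beta$. Since $U$ is stable under $s$, its image is $\bigoplus_{\Re\beta<t}U_\beta$. Thus $v\in M$ lies in $U$ as soon as $v_\beta\in U_\beta$ for $\Re\beta<t$. Let $h$ be the product of the $h_\beta$ over the finitely many $\beta$ with $\Re\beta<t$ and $\delta_\beta\neq0$. Each $U_\beta$ is a $\cD_0$-module, so \eqref{component} gives $hB_A(s)\delta\in U$. This means that $B_A(s)\delta\in z^{-1}\widehat L$.
\end{proof}

Propositions~\ref{lower} and~\ref{upper} prove Theorem~\ref{universal}. In particular, $B_A$ does not depend on the numbering of $A$.

\section{\texorpdfstring{Bounds for $\tb_f$}{Bounds for the reduced Bernstein polynomial}}\label{sec:bounds}

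In this section $f$ is generic. We write $\xi$ for the family of operators $\theta_a=c'_a\partial_{c'_a}$, $a\neq a^1$. They commute with $z$ and $s$, and $[\theta_a,\cA]\subset\cA$. Hence $\widehat L$ is the union of the finitely generated $\cA$-modules
\[
L^{(j)}=\sum_{|\gamma|\leq j}\cA\,\xi^\gamma\delta=\sum_{|\gamma|\leq j}\xi^\gamma L .
\]

\begin{prop}\label{sandwich}
$B_A(s)$ divides $\tb_f(s)$, and $\tb_f(s)$ divides $\prod_{j=0}^{n-1}B_A(s+j)$.
\end{prop}

\begin{proof}
The first assertion follows from $\tb_f(s)\delta\in z^{-1}L\subset z^{-1}\widehat L$ and Theorem~\ref{universal}.

Applying $\xi^\gamma$ to $\tb_f(s)\delta\in z^{-1}L$, we see that $\tb_f(s)$ kills $L^{(j)}/z^{-1}L^{(j)}$. Since $\cM=\bigcup_kz^kL$, there is a least $k\geq0$ with $L^{(j)}\subset z^kL$. If $k>0$, the map
\[
L^{(j)}/z^{-1}L^{(j)}\longrightarrow z^kL/z^{k-1}L
\]
is non-zero and commutes with $s$. Its target is killed by $\tb_f(s-k)$, so two roots of $\tb_f$ differ by $k$. All roots lie in $(-n,0)$, and therefore $k\leq n-1$.

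This holds for every $j$, so $z^{-n}\widehat L\subset z^{-1}L$. By Theorem~\ref{universal}, $B_A(s+j)$ maps $z^{-j}\widehat L$ into $z^{-j-1}\widehat L$. Hence $\prod_{j=0}^{n-1}B_A(s+j)\,\delta\in z^{-1}L$.
\end{proof}

\begin{prop}\label{strings}
If $-\beta$ is not a root of $B_A$ and $-\beta+1$ is not a root of $\tb_f$, then $-\beta$ is not a root of $\tb_f$.
\end{prop}

\begin{proof}
The operator $s$ is locally finite on $\cM/z^{-k}L$, and its generalized eigenspace $V$ for $-\beta$ does not depend on $k\gg0$. Since $\theta_a\delta=zc'_ax^a\delta$, we have $\xi L\subset zL$, and so $\xi$ acts on $V$. Let $V_j$ and $\widehat V_j$ be the projections to $V$ of $z^jL$ and $z^j\widehat L$. Then
\[
\xi V_j\subset V_{j+1},\qquad \widehat V_j=\sum_\gamma\xi^\gamma V_j .
\]
The quotient $V_j/V_{j-1}$ is the generalized eigenspace for $-\beta$ in $z^jL/z^{j-1}L$. It is non-zero exactly when $-\beta-j$ is a root of $\tb_f$. The same holds for $\widehat V_j/\widehat V_{j-1}$ and $B_A$.

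The hypotheses say that $\widehat V_0=\widehat V_{-1}$ and $V_{-1}=V_{-2}$. The second equality shows that $V_{-1}$ is stable under $\xi$, so $\widehat V_{-1}=V_{-1}$. Hence $V_0\subset\widehat V_0=V_{-1}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Statements (1) and (2) are Propositions~\ref{sandwich} and~\ref{strings}. In case (3), Malgrange's theorem \cite{Mal} shows that $\tb_f$ has at most one root in each class modulo $\bz$, so (1) gives the equality.

In case (4), consider the relations
\[
x_i\partial_{x_i}\delta=\sum_aa_i\theta_a\delta,\qquad s\delta=\sum_a\theta_a\delta .
\]
The vectors $(a,1)$ are linearly independent, so these relations can be solved for the $\theta_a\delta$. Thus $\theta_a\delta\in L$, whence $\widehat L=L$ and $\tb_f=B_A$. By the same independence, any polynomial with support $A$ is obtained from $f$ by rescaling the variables and multiplying by a constant.
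\end{proof}

Degenerate germs are reached by adding variables. This device is taken from Stevens \cite{Ste}.

\begin{cor}\label{towers}
For $1\leq j\leq k+1$, let $p_j\in\bc[x,u_1,\dots,u_{j-1}]$ be a non-zero polynomial without constant term, and assume that $p_{k+1}$ has no linear term. Define $g_j=p_j(x,g_1,\dots,g_{j-1})$ and $g=g_{k+1}$. Let $A\subset\bn^{n+2k}$ be the support of
\[
\Phi=p_{k+1}+\sum_{j=1}^kv_j(u_j-p_j).
\]
Then $\tb_\Phi(s)=\tb_g(s+k)$. If the non-zero coefficients of the $p_j$ are algebraically independent, then $\tb_g(s)$ and $B_A(s-k)$ have the same largest root in each class modulo $\bz$, with the same multiplicity. If $A$ is affinely independent, then $\tb_g(s)=B_A(s-k)$.
\end{cor}

\begin{proof}
The functions $x$, $u'_j=u_j-p_j$ and $v_j$ are coordinates. In them $p_{k+1}=g(x)+\sum u'_jh_j(x,u')$ with $h_j(0)=0$. With $v'_j=v_j+h_j$ we get $\Phi=g(x)+\sum u'_jv'_j$. Each summand $u'_jv'_j$ shifts the reduced Bernstein polynomial by $1$, by the Thom--Sebastiani theorem of \cite{Sa94}. If the coefficients of the $p_j$ are algebraically independent, a general rescaling of the $v_j$ makes $\Phi$ generic. The Main Theorem now applies.
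\end{proof}

Products of powers of generic polynomials have this form. So do the expansions by approximate roots which describe a general plane branch with any number of Puiseux pairs.

\section{Examples}\label{sec:examples}

We shall use the following remark. If $G(l)$ is contained in only one maximal face $\sigma$, then $J(l)$ contains $\eps_b$ for $b\notin\sigma$, and hence all the $\eps_b$. In that case $\mult(l)=0$ unless $\tau(l)=G(l)$.

\begin{ejm}\label{ex:BP}
Let $A=\{d_1e_1,\dots,d_ne_n\}\sqcup A'$, and put $\operatorname{wt}(a)=\sum a_i/d_i$. Assume that $\{d_1e_1,\dots,d_ne_n\}$ is the only maximal face. This holds if $\operatorname{wt}>1$ on $A'$. Then $B_A$ has simple roots. They are the opposites of the numbers
\[
\min\Big\{\operatorname{wt}(\nu)+\sum_{a\in A'}k_a(\operatorname{wt}(a)-1)\ \Big|\ \nu\in\bz_{>0}^n,\ k_a\in\bn,\ \nu+\sum_{a\in A'}k_aa\equiv j\Big\},
\]
where $j\in\prod_i\bz/d_i\bz$ has no zero coordinate. This may be compared with \cite{CN,Sa22}.

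The assumption also holds for the monomials $xyz,x^3,y^3,z^3$, numbered in this order. Here $B_A=(s+1)(s+\frac43)(s+\frac53)$, while the cone over a smooth plane cubic has $\tb_f=(s+2)B_A$. The root $-2$ continues the string which starts at $-1$.
\end{ejm}

\begin{ejm}
Let $f=x_1^{d_1}+\dots+x_n^{d_n}+x^p$, where $n\geq2$, all $p_i\geq1$, and $\kappa=1-\sum p_i/d_i>0$. The support is affinely independent, so $\tb_f=B_A$. The faces are the subsets of $A$ which omit some $d_ie_i$. The relevant $l\in\cL$ are given by $t\in\bq$ and $\nu\in\bz_{>0}^n$:
\[
l_p=-t,\qquad l_{e_i}=\nu_i-1,\qquad l_{d_ie_i}=\frac{tp_i-\nu_i}{d_i},\qquad\deg l=\kappa t+\sum_i\frac{\nu_i}{d_i}.
\]
Modulo the $\eps_{e_i}$, the ring $R$ becomes $\bc[[N]]$, and each $\eps_a$ is a non-zero multiple of $N$. Let $H(l)$ be the number of $i$ with $l_{d_ie_i}\in\bn$, diminished by $1$ if $t\in\bz$. If $k$ of the $l_{d_ie_i}$ are integers, the non-faces generate $(N^k)$, and $\eps^{\tau(l)\setminus G(l)}$ generates $(N^{k-H(l)})$.

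Let $H^-(l)$ be the maximum of $0$ and of the numbers $H(l')$, for $l'\in l+\Lambda$ of the above form with $\deg l'<\deg l$. The multiplicity of $-\beta$ in $\tb_f$ is
\[
\max\big(\{0\}\cup\{H(l)-H^-(l)\mid\deg l=\beta\}\big).
\]
For $x^5+y^5+x^2y^2$ this gives
\[
\tb_f=\big(s+\tfrac12\big)^2\big(s+\tfrac7{10}\big)\big(s+\tfrac9{10}\big)(s+1)\big(s+\tfrac{11}{10}\big)\big(s+\tfrac{13}{10}\big).
\]
\end{ejm}

\begin{ejm}
Take a characteristic sequence $(n_1n_2,mn_2,mn_2+q)$, where $1<n_1<m$, $n_2>1$, $q>0$ and $\gcd(m,n_1)=\gcd(q,n_2)=1$. Put $D=mn_1n_2+q$ and
\[
g=(x^{n_1}+y^m)^{n_2}+x^iy^j,\qquad im+jn_1=D.
\]
This branch is degenerate for its Newton polygon. Writing $\langle\ \rangle$ for the generated submonoid of $\bn$, we set
\begin{align*}
C_1&=\Big\{\beta=\frac{m+n_1+\gamma}{mn_1n_2}\ \Big|\ \gamma\in\langle m,n_1,q\rangle;\ mn_2\beta,\ n_1n_2\beta\notin\bz\Big\},\\
C_2&=\Big\{\beta=\frac{(m+n_1)n_2+q+\gamma}{n_2D}\ \Big|\ \gamma\in\langle mn_2,n_1n_2,q\rangle;\ n_2\beta,\ D\beta\notin\bz\Big\}.
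\end{align*}
Let $C_k^{\min}$ be the set of elements of $C_k$ which are the smallest of their class modulo $\bz$ in $C_k$.
\end{ejm}

\begin{thm}\label{twopairs}
If $i,j$ are positive and coprime, then $\tb_g$ has simple roots, and they are the numbers $-\beta$ with $\beta\in C_1^{\min}\cup C_2^{\min}$.
\end{thm}

\begin{proof}
We apply Corollary~\ref{towers} to $\Phi=u^{n_2}+x^iy^j+vu-vx^{n_1}-vy^m$. Call its exponents $U,Z,V,X,Y$, in this order. They are affinely independent because $q\neq0$, so $\tb_g(s)=B_A(s-1)$.

Put $\eta=mn_1/D$. The linear forms with coefficients
\begin{gather*}
\Big(\frac1{n_1n_2},\frac1{mn_2},\frac1{n_2},1-\frac1{n_2}\Big),\quad
\Big(\frac\eta{n_1},\frac\eta m,\frac1{n_2},1-\eta\Big),\\
\Big(\frac1{n_1},\frac1m,1,0\Big),\quad\Big(0,\frac1j,\frac1{n_2},1\Big),\quad\Big(\frac1i,0,\frac1{n_2},1\Big)
\end{gather*}
in the order $(x,y,u,v)$ support the simplicial facets
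\[
UVXY,\qquad UZXY,\qquad VXYe_v,\qquad UZXe_x,\qquad UZYe_y.
\]
Each wall of these is shared by two of them or lies in a coordinate hyperplane, so they are all the maximal faces. A triangulated ball is Cohen--Macaulay, so $R/(\eps^\rho\mid\rho\notin\Delta)$ has dimension $5$. There are $8$ vertices, so its parts of degrees $0$ and $1$ already have total dimension $1+4$. Hence $J(l)$ contains every product of two $\eps_b$.

Let $\mult(l)>0$, and call the elements of $\tau(l)\setminus G(l)$ \emph{resonant}. We have seen that there is at most one resonant element, and none if $G(l)$ lies in only one maximal face. With $\nu_*=l_{e_*}+1$, the equations of $\cL$ are
\begin{gather*}
il_Z+n_1l_X=-\nu_x,\qquad jl_Z+ml_Y=-\nu_y,\\
n_2l_U+l_V=-\nu_u,\qquad l_V+l_X+l_Y=-\nu_v.
\end{gather*}
Here $\nu_u\in\bz_{>0}$, since $e_u$ is not a vertex. Each of $e_v,e_x,e_y$ lies in only one maximal face. If $e_v\in\tau(l)$, then $l_U\in\bn$ and $V$ is resonant. If $e_x\in\tau(l)$, the last equation makes $X$ resonant, and similarly for $e_y$ and $Y$. These cases are excluded, so all the $\nu_*$ are positive integers. Since $\{Z,V\}$ is not a face, two cases remain.

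Suppose that $l_Z=k\in\bn$. Then $l_X,l_Y<0$, so they are not both integers. If exactly one were an integer, it would be resonant and $G(l)$ would contain $\{U,V\}$, which lies in only one maximal face. So neither is an integer, and $\tau(l)=G(l)=UVXY$. We compute
\[
mn_1n_2(\deg l-1)=m\nu_x+n_1\nu_y+qk+mn_1\big(\nu_u-1+(n_2-1)(\nu_v-1)\big).
\]
Modulo $\bz$ we have $\deg l\equiv-l_U$ and $n_2\deg l\equiv-l_X-l_Y$, with $n_1l_X,ml_Y\in\bz$. So $\deg l$ modulo $\bz$ determines the coset $l+\Lambda$. The values of $\deg l-1$, over all $l$ with $\tau(l)=G(l)=UVXY$, form the set $C_1$.

Suppose that $l_Z\notin\bn$ and $l_V=k\in\bn$. Then $l_U<0$, and $l_X+l_Y$ is a negative integer. If $l_Z\in\bz$, then $l_X,l_Y\in\bz$ and there are two resonant elements. So $l_Z\notin\bz$, and $\gcd(i,j)=1$ gives $l_X,l_Y\notin\bz$. The set $\{Z,X,Y\}$ lies in only one maximal face, so $\tau(l)=G(l)=UZXY$. We compute
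\begin{multline*}
n_2D(\deg l-1)=n_2(m\nu_x+n_1\nu_y)+q(k+1)\\
+D(\nu_u-1)+n_2(D-mn_1)(\nu_v-1).
\end{multline*}
Now $\deg l\equiv-l_U-l_Z$, with $n_2l_U,Dl_Z\in\bz$ and $\gcd(n_2,D)=1$. Again $\deg l$ modulo $\bz$ determines the coset. The values of $\deg l-1$, over all $l$ with $\tau(l)=G(l)=UZXY$, form the set $C_2$.

For $l$ of either type, $\mult(l)=1$ if $l$ has least degree among the elements of that type in its coset, and $\mult(l)=0$ otherwise.
\end{proof}

For $(x^4+y^5)^2+x^7y^3$ the two monoids are $\langle4,5,7\rangle$ and $\langle7,8,10\rangle$. So $-\frac{39}{94}$ is a root, while $-\frac{11}{40}$, $-\frac{27}{94}$, $-\frac{29}{94}$, $-\frac{31}{94}$ and $-\frac{37}{94}$ are not. This agrees with the residue computation in the last example of \cite{ACLM2}, for the parameter value $t=0$.

\appendix
\section{Technical proofs}\label{sec:appendix}

\begin{proof}[Proof of Claim~\ref{claim1}]
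On $\prod_kR$, the operators \eqref{action} satisfy $[\theta_a,c_a]=c_a$ and $[\partial_{x_i},x_i]=1$. All other pairs commute, and $c_a$ is invertible. So $\prod_kR$ is a $\cD$-module, and we must check that $\prod_kJ_k$ is a submodule.

The family of sets $\rho$ which defines $J_k$ depends only on $k$ modulo $\bz^{\hA}$. The set $G(k)$ changes under a unit shift only when a coordinate $k_e$, with $e=e_i$, passes between $0$ and $-1$. Let $G$ and $G\cup\{e\}$ be its values in these two cases. The operator $x_i$ passes from $0$ to $-1$ and acts as the identity of $R$. It preserves the ideals because $\eps^{\rho\setminus G}$ is a multiple of $\eps^{\rho\setminus(G\cup\{e\})}$. The operator $\partial_{x_i}$ passes from $-1$ to $0$ and acts as $-\eps_e$. It preserves the ideals because $\eps_e\,\eps^{\rho\setminus(G\cup\{e\})}$ is a multiple of $\eps^{\rho\setminus G}$.

The module $M$ is free over $\cO$ with basis $\delta$. So the second assertion amounts to
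\[
\theta_a\Psi=c_ax^a\Psi,\qquad\partial_{x_i}\Psi=\sum_aa_ic_ax^{a-e_i}\Psi.
\]
The monomial $c_ax^a$ shifts the indices by $\lambda^a=1_a-\sum_ia_i1_{e_i}\in\Lambda$. The functional equation of $\Gamma$ gives $g_{l-\lambda^a}=(l_a+\eps_a)g_l$, which is the first identity. Both sides of the second one have their terms at the indices $l+1_{e_i}$, $l\in\cL$. These terms agree because
\[
\sum_aa_i(l_a+\eps_a)=-(l_{e_i}+1+\eps_{e_i})\quad\text{in }R.
\]

For the last assertion it suffices to treat the $l\in\cL$ with $\tau(l)\subset\sigma$, for one maximal face $\sigma$. For $b\notin\sigma$, let $\mu^b\in\Lambda\otimes\bq$ have coordinate $1$ at $b$ and $0$ at the other elements outside $\sigma$. Then $\ord\mu^b>0$ by the definition of a face. The vectors under consideration are $l^\sigma+\sum_{b\notin\sigma}j_b\mu^b$, with $l^\sigma$ fixed and $j_b\in\bn$. By Dickson's lemma, their values of $\ord$ contain no infinite strictly decreasing sequence.
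\end{proof}

\begin{proof}[Proof of Claim~\ref{claim2}]
For $\nu\in\bz^n$ we have in $M'$
\begin{gather*}
\theta_a(x^\nu\delta)=c_ax^{\nu+a}\delta,\qquad x_i(x^\nu\delta)=x^{\nu+e_i}\delta,\\
\partial_{x_i}(x^{\nu+e_i}\delta)=\Big(\nu_i+1+\sum_aa_i\theta_a\Big)(x^\nu\delta).
\end{gather*}
Take $\nu=\nu(k)$, and note that $\nu(k-1_b)=\nu(k)+b$. Passing to components, we get
\begin{gather}
(k_a+\eps_a)\,\delta(k)=c_a\,\delta(k-1_a),\label{rec}\\
x_i\,\delta(k)=\delta(k-1_{e_i}),\qquad(k_{e_i}+\eps_{e_i})\,\delta(k)=-\partial_{x_i}\delta(k-1_{e_i}).\notag
\end{gather}
Going down from $l^+$ to $l$ by \eqref{rec} produces the factor $\eps_a$ for each $a\in\tau(l)\setminus G$. This proves the first assertion.

The same relations show that, for every $b\in\hA$,
\[
\delta(k-1_b)\in\cD\,\delta(k),\qquad(k_b+\eps_b)\,\delta(k)\in\cD\,\delta(k-1_b).
\]
The factor $k_b+\eps_b$ is a unit of $R$ unless $k_b=0$. Move from $k$ to $l^+$ by unit steps, monotonically in each coordinate. A factor $\eps_b$ is needed only when the coordinate $b$ rises from $-1$ to $0$. This happens once if $b\in\tau(k)\setminus\tau(l^+)$, and never otherwise. As the $\eps_b$ are $\cD$-linear, the second assertion follows.
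\end{proof}

\begin{proof}[Proof of Claim~\ref{claim3}]
Let $\bar\delta$ be the class of $\delta_\beta$ in $Q$, and let $Q^0=\cD'[s]\bar\delta$. Then $Q=\bigoplus_kz^kQ^0$, and $s+\beta$ is nilpotent on $Q^0$. For $P(s)\in\cD'[s]$ we have
\[
P(s)\delta=\sum_{k\geq0}\big(P(k)F'^{\,k}\big)\frac{z^k}{k!}.
\]
So $P(s)F'^{\,s}=0$ implies $P(s)\delta=0$, and $F'^{\,s}\mapsto\bar\delta$ defines a surjection $\cD'[s]F'^{\,s}\to Q^0$. Since $F'\delta=z^{-1}s\delta$, we have $F'\delta_\beta=z^{-1}s\,\delta_{\beta-1}\in\Sigma_{\beta-1}$. Hence $Q^0$ is a quotient of
\[
\cD'[s]F'^{\,s}/\cD'[s]F'^{\,s+1}.
\]
It is classical that this $\cD'$-module is regular holonomic: it has finite length, and its composition factors occur in the modules $\bc[x,c'^{\pm1},1/F']\,F'^{\,\alpha}$, $\alpha\in\bc$; see \cite{K76,K83}.

Filter $Q^0$ by the kernels of the powers of $s+\beta$. This exhibits $Q$ as a finite iterated extension of external products of regular holonomic $\cD'$-modules with $\bc[z^{\pm1}]z^{-\beta}$. So $Q$ is regular holonomic.
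\end{proof}

\end{document}
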